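# A short proof that $1+ax^2+x^k$ is not an unfair factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge 3$ and $0<a<1$. We prove that $1+ax^2+x^k$ cannot divide a nonzero $0$–$1$ polynomial with a cofactor having nonnegative coefficients. This was shown by Ghidelli for $k=5$ and by Dvorsky for $k\ge7$, by long computer-assisted arguments. Our proof is elementary, treats all $k$ and $a$ at once, and uses no numerical computation. The idea is to replace $a$ by a Galois conjugate of modulus greater than $1$.

## 1. Introduction

A *$0$–$1$ polynomial* is a polynomial whose coefficients all lie in $\{0,1\}$. The unfair $0$–$1$ polynomial conjecture says that if such a polynomial is a product of two monic polynomials with nonnegative real coefficients, then both factors are $0$–$1$ polynomials. See [3] for its history and [4, 5] for partial results. The trinomials $1+ax^2+x^k$ have been a main test case.

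**Theorem.** *Let $k\ge3$ be an integer and let $0<a<1$. If $Q\in\mathbb R[x]$ has nonnegative coefficients and $(1+ax^2+x^k)\,Q(x)$ has all its coefficients in $\{0,1\}$, then $Q=0$.*

### Previous proofs

The cases where $k=3$ or $k$ is even are easy. To my knowledge, the only earlier proofs of the other cases are the following.

* **$k=5$** is due to Ghidelli [3]. He determines the first $10{,}000$ coefficients of the product by a machine computation of resultants. He then treats $a\ge0.005$ and $a<0.005$ by separate analytic and numerical arguments.
* **Odd $k$ with $7\le k\le339$** is due to Dvorsky [2], using outward-rounded numerical certificates.
* **Odd $k\ge341$** is due to Dvorsky [1]. The proof splits into five parameter ranges. It uses a negative-binomial expansion, log-concavity, spectral estimates, a $C^2$ approximation by a theta function, and interval arithmetic, including a check of $109{,}929$ candidate pairs.

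The combined statement for $k\ge7$ is Theorem 1.1 of [1]. All three proofs follow the coefficients of $Q$ up to the first vanishing coefficient of the product beyond degree $k$, and then show that a later coefficient of $Q$ is negative. When $a$ is small this point is very far out, so precise asymptotics are needed.

### What is new

The contribution of this note is the proof. It gives Theorems 1.1 and 1.2 of [1] in full, together with the case $k=5$, and it uses no result from [1, 2, 3].

The new ingredient is arithmetic. The number $a$ must be an algebraic integer, so it has a conjugate $b$ with $|b|>1$, and $1+bx^2+x^k$ divides the same $0$–$1$ polynomial. This conjugate factor has a root well inside the unit disc, however small $a$ is. The coefficients of the product in degrees at most $4k$ already rule out such a root.

The other ingredients are known. The initial coefficients in Step 2 below were computed in [3] for $k=5$ and in [1, §§2–3] for odd $k$ in general. The Lemma is an application of one step of Schur's algorithm [7]. Excluding roots of a $0$–$1$ polynomial by bounding its tail by a geometric series is a standard device; see [6].

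## 2. A lemma on roots of trinomials

**Lemma.** *Let $k\ge3$ be odd, let $\beta\in\mathbb C$, and let $0<\gamma<1$. If $f(z)=1+\beta z^2+\gamma z^k$ has no root in the closed unit disc, then $|\beta|\le1-\gamma^2$.*

*Proof.* Put $g(z)=\gamma+\bar\beta z^{k-2}+z^k$. On the unit circle $g(z)=z^k\overline{f(z)}$, so $|g/f|=1$ there. By the maximum principle, $|g|\le|f|$ on the closed disc. Hence, on the closed disc, $f-\gamma g$ does not vanish and
$$
|f-\gamma g|^2-|g-\gamma f|^2=(1-\gamma^2)\bigl(|f|^2-|g|^2\bigr)\ge0 .
$$
So the function
$$
h(z)=\frac{g-\gamma f}{f-\gamma g}
=\frac{-\gamma\beta z^2+\bar\beta z^{k-2}+(1-\gamma^2)z^k}{(1-\gamma^2)+\beta z^2-\gamma\bar\beta z^{k-2}}
=\sum_{n\ge0}h_nz^n
$$
is holomorphic and bounded by $1$ on the closed disc. By Cauchy's estimate, $|h_n|\le1$ for all $n$.

We have $h_0=0$. Also $h_n=0$ for odd $n<k-2$, because the numerator and denominator contain no odd power below $z^{k-2}$. Clearing the denominator and comparing coefficients of $z^{k-2}$ therefore gives $(1-\gamma^2)h_{k-2}=\bar\beta$. Thus $|\beta|\le 1-\gamma^2$. ∎

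## 3. Proof of the Theorem

Suppose that $Q\ne0$, and write
$$
Q(x)=\sum_n q_nx^n,\qquad R(x)=(1+ax^2+x^k)\,Q(x)=\sum_n r_nx^n,
$$
with $q_n=r_n=0$ for $n<0$. After dividing by a power of $x$ we may assume $q_0\neq0$, so that $q_0=r_0=1$.

### Step 1. A large conjugate of $a$

The polynomial $R$ is monic with integer coefficients, so its roots are algebraic integers. The coefficients of its monic factor $x^k+ax^2+1$ are then algebraic integers too. Thus the minimal polynomial $\mu$ of $a$ over $\mathbb Q$ is monic with integer coefficients, and $|\mu(0)|\ge1$ because $a\ne0$. Since the root $a$ of $\mu$ has modulus less than $1$, some other root $b\in\mathbb C$ has modulus greater than $1$.

Divide $R$ by the monic polynomial $x^k+tx^2+1$ in $\mathbb Z[t][x]$. The coefficients of the remainder lie in $\mathbb Z[t]$ and vanish at $t=a$. They are therefore multiples of $\mu$, and vanish at $t=b$. So
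$$
1+bx^2+x^k \ \text{ divides } R,\qquad |b|>1. \tag{1}
$$

### Step 2. The first coefficients of $R$

For every $n$,
$$
r_n=q_n+aq_{n-2}+q_{n-k}\in\{0,1\}. \tag{2}
$$
The three terms are nonnegative. Hence $0\le q_n\le1$ for all $n$, and $r_n=1$ as soon as one of the terms is positive.

**(a)** At $n=k$, equation (2) reads $r_k=q_k+aq_{k-2}+1$. So $r_k=1$ and $q_k=q_{k-2}=0$. If $n<k$ and $q_n=0$, then $r_n=aq_{n-2}<1$, so $r_n=q_{n-2}=0$. Descending from $n=k-2$, we get $q_n=r_n=0$ for all $n<k$ with $n\equiv k\pmod 2$. Since $q_0=1$, it follows that $k$ is odd.

**(b)** For $1\le j\le k$ the index $2j-k$ is odd and at most $k$, so $q_{2j-k}=0$ by (a). If $q_{2j-2}>0$, then (2) gives $r_{2j}=1$ and $q_{2j}=1-aq_{2j-2}>0$. By induction,
$$
r_{2j}=1,\qquad q_{2j}=1-a+a^2-\dots+(-a)^j>0\qquad(0\le j\le k).
$$

**(c)** For $1\le j\le k$, the inequality $q_{2j}>0$ forces $r_{k+2j}=1$. Hence $q_{k+2j}=(1-q_{2j})-aq_{k+2j-2}$. Starting from $q_k=0$, induction gives
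$$
q_{k+2j}=a-2a^2+3a^3-\dots+(-1)^{j-1}ja^j\qquad(1\le j\le k).
$$
In particular $a-2a^2=q_{k+4}\ge0$, so $a\le\frac12$. In fact $a<\frac12$, since $\frac12$ is not an algebraic integer. Thus $a>2a^2>3a^3>\cdots$, and all these alternating sums are positive. By (2), $r_{2k+2j}=1$ for $1\le j\le k$.

We have shown that $r_n=1$ for even $n$ with $0\le n\le4k$, that $r_n=0$ for odd $n<k$, and that $r_n=1$ for odd $n$ with $k\le n\le3k$. The coefficients of $(1-x^2)R(x)$ are the differences $r_n-r_{n-2}$. Separating odd and even powers, we obtain
$$
(1-x^2)R(x)=1+x^k+x^{3k+2}A(x^2)+x^{4k+2}B(x^2), \tag{3}
$$
where $A$ and $B$ are polynomials with coefficients in $\{-1,0,1\}$.

### Step 3. The contradiction

Define $\rho\in(0,1)$ by
$$
\rho^2+\rho^{2k}=1 .
$$
Put $\beta=b\rho^2$ and $\gamma=\rho^k$. Then $|\beta|>\rho^2=1-\gamma^2$. By the Lemma, $1+b(\rho z)^2+(\rho z)^k$ has a root with $|z|\le1$. In other words, there is a complex number $\lambda$ with
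$$
1+\lambda^k=-b\lambda^2,\qquad 0<|\lambda|\le\rho .
$$
By (1), $R(\lambda)=0$. Substituting $x=\lambda$ in (3) and dividing by $\lambda^2$ gives
$$
b=\lambda^{3k}A(\lambda^2)+\lambda^{4k}B(\lambda^2).
$$
Both $|A(\lambda^2)|$ and $|B(\lambda^2)|$ are at most $1/(1-\rho^2)=\rho^{-2k}$. Therefore
$$
|b|\le\rho^k+\rho^{2k}<\rho^2+\rho^{2k}=1 .
$$
This contradicts $|b|>1$, and the Theorem is proved. ∎

## 4. Remarks

1. Reversing the order of the coefficients gives the same theorem for $1+ax^{k-2}+x^k$.

2. The argument uses the hypothesis that $Q$ is a polynomial, as in Theorems 1.1 and 1.2 of [1]. For $k=5$, Ghidelli [3] also proves a version for power series, which is not addressed here.

## References

[1] A. Dvorsky, *The unfair 0–1 polynomial problem and high-degree trinomials*, arXiv:2608.19173 (2026).

[2] A. Dvorsky, companion finite-degree paper to [1], version 4 (August 2026), Theorem 1.1. Cited here as described in [1].

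[3] L. Ghidelli, *Progress on the unfair 0-1-polynomials conjecture using linear recurrences and numerical analysis*, arXiv:2209.09843 (2022).

[4] K. G. Hare, *Computational progress on the unfair 0-1 polynomial conjecture*, Experimental Mathematics, doi:10.1080/10586458.2025.2527786; arXiv:2307.07363.

[5] E. Hasanbegović, *Structural results on the unfair 0-1 polynomial conjecture*, arXiv:2611.14596 (2026).

[6] A. M. Odlyzko and B. Poonen, *Zeros of polynomials with 0,1 coefficients*, Enseign. Math. 39 (1993), 317–348.

[7] I. Schur, *Über Potenzreihen, die im Innern des Einheitskreises beschränkt sind*, J. Reine Angew. Math. 147 (1917), 205–232.
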